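\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\DeclareMathOperator{\disc}{disc}

\begin{document}
\title{Intersections in families of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bollob\'as and Scott showed that, among any $k+1$ normalised weighted $k$-uniform hypergraphs of order $n$, some two can be placed so that their overlap is $\Omega(n^{(k+1)/2})$ away from its mean. We show that, for $k\ge2$, one more hypergraph raises this to $\Omega(n^{(k+1)/2}\sqrt{\log n})$. Both the bound and the number of hypergraphs are best possible. The result follows from a strengthening of their lower bound on the discrepancy of an arbitrary pair.
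\end{abstract}

\section{Introduction}\label{intro}

A typical theorem in discrepancy theory says that a discrete object cannot be spread perfectly evenly. Some deviation from the average is forced, and it is often as large as the deviation in a random object. For hypergraphs, the basic result is due to Erd\H os and Spencer \cite{ES}: every $k$-uniform hypergraph of order $n$ has a set $S$ of vertices spanning a number of edges at distance $\Omega(n^{(k+1)/2})$ from $\frac12\binom{|S|}k$, and random hypergraphs show that this is the correct order. Erd\H os, Goldberg, Pach and Spencer \cite{EGPS} proved a corresponding result for graphs of other densities.

Bollob\'as and Scott \cite{BS11,BS15} took up the same question for two hypergraphs at once. Here the discrepancy is the furthest that the size of the intersection can be moved from its mean by relabelling one of the hypergraphs. They found that $k$ weighted $k$-uniform hypergraphs can have pairwise discrepancy $0$, but that among any $k+1$ (suitably normalised) some pair has discrepancy $\Omega(n^{(k+1)/2})$. This time, however, the bound is not the random one: two random hypergraphs have discrepancy of order $n^{(k+1)/2}\sqrt{\log n}$ \cite{BSr,MNS}.

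In this paper we account for the missing factor. For every $k\ge2$ we prove the following.
\begin{itemize}
\item Among any $k+2$ normalised weighted $k$-uniform hypergraphs, some pair has discrepancy $\Omega(n^{(k+1)/2}\sqrt{\log n})$.
\end{itemize}
Nothing more is true:
\begin{itemize}
\item With $k+1$ hypergraphs the logarithmic factor need not appear, and with as many as $n^n$ hypergraphs no larger factor need appear.
\end{itemize}
The first statement comes from a new lower bound on the discrepancy of an arbitrary pair (Theorem \ref{main}), which contains the bound of Bollob\'as and Scott and shows that their bound is sharp only in a rather special situation.

We review earlier work in Section \ref{back} and state our results in Section \ref{results}. Section \ref{tools} collects notation and tools. In Section \ref{cut} we define the cut vector and reduce the problem to one about arrays; the two main lemmas on arrays are proved in Sections \ref{linked} and \ref{match}. The lower bounds are deduced in Section \ref{proofs}, the constructions are given in Section \ref{examples}, and Section \ref{conc} contains some open problems.

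A {\em weighted $k$-uniform hypergraph} on $[n]$ is a real function $w$ on the $k$-subsets of $[n]$; an unweighted hypergraph is identified with its indicator function. We write $\bar w$ for the average value of $w$, and put $\|w\|_1=\sum_e|w(e)|$ and $\langle w,u\rangle=\sum_ew(e)u(e)$. We call $w$ {\em normalised} if $\bar w=0$ and $\|w\|_1=\binom nk$.

\subsection{Discrepancy of a pair of hypergraphs}\label{back}

For a permutation $\pi$ of $[n]$, let $w_\pi(e)=w(\pi^{-1}e)$. The mean of $\langle w_\pi,u\rangle$ over all $\pi$ is $\bar w\bar u\binom nk$, and the {\em discrepancy} of the pair $w,u$ is
$$\disc(w,u)=\max_\pi\Big|\langle w_\pi,u\rangle-\bar w\bar u\binom nk\Big|.$$
The largest deviations above and below the mean are denoted by $\disc^+(w,u)$ and $\disc^-(w,u)$. The discrepancy of a single hypergraph is $\disc(w)=\max_{S}|w(S)-\bar w\binom{|S|}k|$, where $w(S)=\sum_{e\subseteq S}w(e)$.

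Bollob\'as and Scott \cite{BS15} attach to $w$ a sequence $(W_0,\dots,W_k)$ of nonnegative numbers, its {\em $W$-vector}, whose definition we recall in Section \ref{cut}. It has $W_0=|\bar w|$, and by \cite[Lemma 9]{BS15},
\begin{equation}\label{mass}
W_0+\dots+W_k\ge c_k\|w\|_1/n^k\qquad(n\ge2k).
\end{equation}
Their main result \cite[Theorem 3]{BS15} is a lower bound on $\disc^+(w,u)\disc^-(w,u)$, which gives
\begin{equation}\label{bs}
\disc(w,u)\ge c_k\sum_{i=1}^kn^{k-(i-1)/2}W_iU_i,
\end{equation}
where $(U_0,\dots,U_k)$ is the $W$-vector of $u$. The result on $k+1$ hypergraphs follows from \eqref{mass} and \eqref{bs} by the pigeonhole principle. They asked when these bounds are sharp up to a constant factor.

For unweighted hypergraphs, fewer are needed. Let $g(k)$ be the largest value of $r-\deg f$ over all nonconstant symmetric Boolean functions $f$ of $r\le k$ variables. Luong-Le, Tran and Yang \cite{LTY} proved that among any $g(k)+2$ hypergraphs with densities in $(p,1-p)$, where $p>0$ is fixed, some two have discrepancy $\Omega(n^{(k+1)/2})$. They do so by showing (see \cite[Section 1.1]{LTY}) that, for large $n$, every such hypergraph satisfies
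\begin{equation}\label{lty}
\max_{k-g(k)\le i\le k}W_i\ge c(k,p)>0.
\end{equation}
It is known that $g(2)=0$ and $g(k)=1$ for $3\le k\le13$ \cite{GR}, and Sun and Wang \cite{SW} have recently shown that $g(k)=O(k^{1/3}\log^{2/3}k)$. In other directions, Yang and Zeng \cite{YZ1,YZ2} have proved analogous lower bounds for tournaments, oriented graphs and directed graphs, and Yang \cite{Y} has found the least variance of the intersection of two graphs with given densities.

All of these lower bounds on discrepancy stop at the order $n^{(k+1)/2}$. As far as we know, the extra factor $\sqrt{\log n}$ has previously been obtained only for random structures, by Bollob\'as and Scott \cite{BSr} and by Ma, Naves and Sudakov \cite{MNS}.

\subsection{Results}\label{results}

Our first result is that the random order of magnitude cannot be avoided. No bound is assumed on the individual weights.

\begin{theorem}\label{family}
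Let $k\ge2$. There is $c>0$ such that, for $n\ge2k$, every family of normalised weighted $k$-uniform hypergraphs on $[n]$ can be split into $k+1$ classes so that any two members $w,u$ of the same class satisfy
$$\disc(w,u)\ge cn^{(k+1)/2}\sqrt{\log n}.$$
In particular, any $k+2$ such hypergraphs include a pair with this property.
\end{theorem}

Let $f_k(n,t)$ be the infimum of $\max_{i<j}\disc(w_i,w_j)$ over all normalised weighted $k$-uniform hypergraphs $w_1,\dots,w_t$ on $[n]$. Theorem \ref{family} allows us to determine its order.

\begin{theorem}\label{order}
For fixed $k\ge2$ and large $n$,
$$f_k(n,t)=\begin{cases}
0&\text{if }2\le t\le k,\\
\Theta(n^{(k+1)/2})&\text{if }t=k+1,\\
\Theta(n^{(k+1)/2}\sqrt{\log n})&\text{if }k+2\le t\le n^n,
\end{cases}$$
where the implied constants depend only on $k$.
\end{theorem}

The first line, and the lower bound in the second, are from \cite{BS15}.

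The $W$-vector cannot detect the logarithm, as it does not distinguish a random graph from a union of two cliques. We therefore introduce a second sequence $(W_1^\square,\dots,W_k^\square)$, the {\em cut vector} of $w$. Roughly speaking, $W_i$ measures certain $i$-fold differences of $w$, while $W_i^\square$ measures how much of them survives averaging over large sets of vertices. We shall see in Lemma \ref{range} that
\begin{equation}\label{ends}
cn^{-(i-1)/2}W_i\le W_i^\square\le CW_i.
\end{equation}
Our main quantitative result is as follows.

\begin{theorem}\label{main}
Let $k\ge1$. There is $c>0$ such that, for $n\ge2k$, any two weighted $k$-uniform hypergraphs $w,u$ on $[n]$ satisfy
$$\disc(w,u)\ge c\sum_{i=1}^k\Big(n^{k-(i-1)/2}W_iU_i\sqrt{\log(2+\kappa_i)}+n^kW_i^\square U_i^\square\Big).$$
Here $(U_i)$ and $(U_i^\square)$ are the $W$-vector and cut vector of $u$, and $\kappa_i=\min\{W_i/W_i^\square,\,U_i/U_i^\square\}$, with $0/0$ read as $0$.
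\end{theorem}

This contains \eqref{bs}. It gains a logarithmic factor when both cut vectors are small, and a power of $n$ (for $i\ge2$) when both are large. So a term of \eqref{bs} can give the right order only if the two hypergraphs lie at opposite ends of the range \eqref{ends}.

\begin{corollary}\label{sharp}
Let $2\le i\le k$, and suppose that $W_iU_i>0$ and $\disc(w,u)\le Ln^{k-(i-1)/2}W_iU_i$. Then, after interchanging $w$ and $u$ if necessary,
$$W_i^\square\ge W_i/L'\qquad\text{and}\qquad U_i^\square\le L'n^{-(i-1)/2}U_i,$$
where $L'$ depends only on $k$ and $L$.
\end{corollary}

Combining Theorem \ref{main} with \eqref{lty}, which we use nowhere else, gives new bounds in the unweighted case.

\begin{corollary}\label{unweighted}
Fix $k\ge2$ and $p>0$. There is $c>0$ such that the following hold for large $n$.
\begin{itemize}
\item[(a)] Among any $g(k)+3$ unweighted $k$-uniform hypergraphs of order $n$ with densities in $(p,1-p)$, some two have discrepancy at least $cn^{(k+1)/2}\sqrt{\log n}$.
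\item[(b)] Any two graphs $G,H$ of order $n$ with densities in $(p,1-p)$ satisfy
$$\disc(G,H)\ge cn^{3/2}\sqrt{\log\frac{n^2}{\max\{\disc(G),\disc(H)\}}}.$$
\end{itemize}
\end{corollary}

Thus three graphs suffice in (a), and four hypergraphs suffice when $3\le k\le13$. We shall see that these numbers are best possible for $k=2$ and for odd $k\le13$. By (b), any two dense graphs that each have discrepancy at most $n^{1.99}$ have, as a pair, discrepancy of at least the random order.

The source of the logarithm is the same as in \cite{BSr,MNS}: we place most of the vertices, and then match the others to unusually good partners. The difficulty is that the scores of different partners are no longer independent. We deal with this by finding bounded test functions that correlate with $w$ and $u$ and give nearly orthogonal scores, and then building the matching from the test functions alone.

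\section{Notation and tools}\label{tools}

Unless we say otherwise, $c$ and $C$ denote positive constants that depend only on $k$ (or, in statements about arrays, on $d$) and may change from line to line. A symbol such as $\E_z$ denotes the uniform average over $z$.

An {\em array} is a function $A:[m]^d\to\R$. For arrays we use averaged norms:
$$(A,B)=\E_zA(z)B(z),\qquad |A|_q=(\E_z|A(z)|^q)^{1/q},\qquad |A|_\infty=\max_z|A(z)|.$$
A {\em slice} of $A$ is obtained by fixing one coordinate, and $A_x$ is the slice with first coordinate $x$. A {\em copy} of $A$ is any array obtained by a sequence of the following operations: reordering the coordinates, permuting the $m$ slices in one coordinate, and multiplying a slice by $-1$. We define
$$\Phi(A,B)=\max_{B'}\sum_zA(z)B'(z),$$
where $B'$ runs over the copies of $B$. This is unchanged if $A$ or $B$ is replaced by a copy. The {\em cut norm} of $A$ is
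$$\|A\|_\square=\max|\E_zA(z)\alpha_1(z_1)\cdots\alpha_d(z_d)|,$$
where the maximum is over functions $\alpha_l:[m]\to[-1,1]$. It is attained by functions with values $\pm1$, so $\|A\|_\square$ is the largest average entry of a copy of $A$.

We need two standard probabilistic facts.

\begin{lemma}\label{moments}
For each $q$ there is $C_q\ge1$ with the following property. Let $Y$ be a polynomial of degree at most $q$ in independent $\pm1$-valued random variables whose means lie in $[-1/2,1/2]$. Then $\E Y^4\le C_q(\E Y^2)^2$ and $\E Y^2\le C_q(\E|Y|)^2$. Furthermore, every event $\mathcal E$ of probability at least $1-1/(4C_q)$ satisfies
$$\E(|Y|\mathbf 1_{\mathcal E})\ge|\E Y|/2.$$
\end{lemma}

\begin{proof}
The first inequality is hypercontractivity for polynomials of bounded degree (see \cite[Chapter 10]{OD}), and the second follows from it by H\"older's inequality. Cauchy--Schwarz then gives $\E(|Y|\mathbf 1_{\mathcal E^c})\le\E|Y|/2$, which implies the third.
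\end{proof}

The next bound is obtained by exposing values one at a time and applying Azuma's inequality (see Maurey \cite{M}).

\begin{lemma}\label{conc1}
Let $h$ be a function of $r$ independent uniformly random permutations of $[m]$. If $h$ changes by at most $b$ when two values of one permutation are interchanged, then $\P(h\ge\E h+t)\le\exp(-t^2/(2rmb^2))$ for all $t>0$.
\end{lemma}

Finally, we record two easy bounds on $\Phi$. The second is the array form of \eqref{bs}.

\begin{lemma}\label{easy}
Any arrays $A,B:[m]^d\to\R$ satisfy
$$\Phi(A,B)\ge m^d\|A\|_\square\|B\|_\square\qquad\text{and}\qquad\Phi(A,B)\ge cm^{(d+1)/2}|A|_1|B|_1.$$
\end{lemma}

\begin{proof}
Let $B'$ be obtained from $B$ by permuting the slices in each coordinate independently at random. For the first bound, we may assume that the average entries of $A$ and $B$ are their cut norms, and then $\E\sum_zA(z)B'(z)=m^d\|A\|_\square\|B\|_\square$.

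For the second, write $z=(x,s)$ and let $\chi(s)=\prod_{l\ge2}\epsilon_l(s_l)$, where the $\epsilon_l(t)$ are independent uniform signs. Choosing the signs in the first coordinate optimally, and using Lemma \ref{moments} and Cauchy--Schwarz, we get
\begin{align*}
\Phi(A,B)&\ge\E\sum_x\Big|\sum_s\chi(s)A(x,s)B'(x,s)\Big|\\
&\ge c\,\E\sum_x\Big(\sum_sA(x,s)^2B'(x,s)^2\Big)^{1/2}\\
&\ge cm^{-(d-1)/2}\,\E\sum_z|A(z)B'(z)|=cm^{(d+1)/2}|A|_1|B|_1.\qedhere
\end{align*}
\end{proof}

\section{The cut vector}\label{cut}

Let $w$ be a weighted $k$-uniform hypergraph on $[n]$, where $n\ge2k$, and let $1\le i\le k$. Put $m=\lfloor n/(2k)\rfloor$ and $N=\binom{n-2i}{k-i}$, so that $m\ge cn$ and $N\ge cn^{k-i}$. Given a sequence $\mathbf X=(X_1^+,X_1^-,\dots,X_i^+,X_i^-)$ of disjoint sets of a common size $s$, we define
\begin{equation}\label{phi}
\phi_{\mathbf X}(e)=\prod_{l=1}^i\big(|e\cap X_l^+|-|e\cap X_l^-|\big),\qquad\partial w(\mathbf X)=\frac{\langle w,\phi_{\mathbf X}\rangle}{s^iN}.
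\end{equation}
As $\phi_{\mathbf X}$ has total weight $0$, adding a constant to $w$ does not change $\partial w$. When $s=1$ we identify $\mathbf X$ with a sequence $\mathbf v$ of $2i$ distinct vertices. By \cite[Lemma 8]{BS15}, the $W$-vector is given by
$$W_i=\E_{\mathbf v}|\partial w(\mathbf v)|,$$
and the reader may take this as its definition. We define the {\em cut vector} by
$$W_i^\square=\max_{\mathbf X}|\partial w(\mathbf X)|,$$
where the maximum is over sequences of $2i$ disjoint sets of size $m$.

Both quantities can be read off from arrays. A {\em frame} consists of $2im$ distinct vertices $v_l^+(x),v_l^-(x)$, for $l\in[i]$ and $x\in[m]$. It defines an array $A:[m]^i\to\R$ by
$$A(z)=\partial w\big(v_1^+(z_1),v_1^-(z_1),\dots,v_i^+(z_i),v_i^-(z_i)\big),$$
which we call an {\em $i$-array} of $w$. Its average entry is $\partial w(\mathbf X)$, where $X_l^\pm=\{v_l^\pm(x):x\in[m]\}$. Every copy of an $i$-array of $w$ is again an $i$-array of $w$: for instance, interchanging $v_l^+(x)$ and $v_l^-(x)$ changes the sign of one slice. Also, the average of $|A|_1$ over all frames is $W_i$. Hence, taking maxima over the $i$-arrays of $w$,
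\begin{equation}\label{arrays}
\max_A\|A\|_\square=W_i^\square\qquad\text{and}\qquad\max_A|A|_1\ge W_i.
\end{equation}

\begin{lemma}\label{range}
The inequalities \eqref{ends} hold. Furthermore, $W_k^\square\le C\disc(w)/n^k$.
\end{lemma}

\begin{proof}
If $B$ is the constant array $1$ then $\Phi(A,B)=m^i\|A\|_\square$, so the lower bound in \eqref{ends} follows from Lemma \ref{easy} and \eqref{arrays}. For the upper bound, $\partial w(\mathbf X)$ is the average of $\partial w(\mathbf v)$ over the $m^{2i}$ sequences with $v_l^\pm\in X_l^\pm$, and so $|\partial w(\mathbf X)|\le(n/m)^{2i}W_i$.

Now let $i=k$ and assume, as we may, that $\bar w=0$. By inclusion--exclusion, the total weight of the edges that meet each of $k$ disjoint sets is a signed sum of $2^k$ terms $w(S)$. Since $\langle w,\phi_{\mathbf X}\rangle$ is a signed sum of $2^k$ such totals, it is at most $4^k\disc(w)$ in absolute value.
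\end{proof}

The next lemma lets us work with arrays from now on. Its first step uses random sets of disjoint transpositions as in \cite[Section 4]{BS15}; its second uses random swaps within pairs, a device that also appears in \cite{KST}.

\begin{lemma}\label{transfer}
If $A$ and $B$ are $i$-arrays of $w$ and $u$, then
$$\disc(w,u)\ge cn^{k-i}\Phi(A,B).$$
\end{lemma}

\begin{proof}
We may assume that $\bar w=\bar u=0$. For $1\le j\le k$, define a $j$-uniform weighting by $w^{[j]}(S)=\sum_{e\supseteq S}w(e)$, and define $u^{[j]}$ similarly. These have total weight $0$. We first show that
\begin{equation}\label{shadow}
\disc(w^{[i]},u^{[i]})\le Cn^{k-i}\disc(w,u).
\end{equation}
Since $(w^{[j]})^{[j-1]}=(k-j+1)w^{[j-1]}$, it is enough to treat $i=k-1$ and iterate.

Write $Z(\pi)=\langle w_\pi,u\rangle$ and $D=\disc(w,u)=\max_\pi|Z(\pi)|$, and let $Z'(\pi)$ be the sum of $w_\pi(e)u(f)$ over pairs of edges with $|e\cap f|=k-1$. Then
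\begin{align*}
\langle(w^{[k-1]})_\pi,u^{[k-1]}\rangle&=kZ(\pi)+Z'(\pi),\\
\sum_\tau\big(Z(\tau\pi)-Z(\pi)\big)&=Z'(\pi)-k(n-k)Z(\pi),
\end{align*}
where $\tau$ runs over all transpositions. Split the transpositions into at most $n$ sets $\mathcal M$, each consisting of disjoint transpositions. If we apply each member of $\mathcal M$ to $\pi$ independently with probability $p$, the expected value of $Z$ is a polynomial in $p$. Its degree is at most $k$, since an edge is moved by at most $k$ members of $\mathcal M$, and it is bounded by $D$ on $[0,1]$. Its derivative at $0$ is $\sum_{\tau\in\mathcal M}(Z(\tau\pi)-Z(\pi))$, and by Markov's inequality for polynomials this is at most $2k^2D$ in absolute value. Thus $|Z'(\pi)|\le CnD$, and \eqref{shadow} follows.

Now let $v$ and $\tilde v$ be the frames defining $A$ and $B$. For $\eta\in\{\pm1\}^i$ and $z\in[m]^i$, put $S_\eta(z)=\{v_l^{\eta_l}(z_l):l\in[i]\}$. Expanding the product in \eqref{phi} gives
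$$NA(z)=\sum_\eta\eta_1\cdots\eta_i\,w^{[i]}(S_\eta(z)),$$
and similarly for $B$. Given signs $\xi=(\xi_l(x))$, let $\pi_\xi$ map the pair $(v_l^+(x),v_l^-(x))$ onto $(\tilde v_l^+(x),\tilde v_l^-(x))$, in that order if $\xi_l(x)=1$ and in the opposite order otherwise. The other vertices are mapped in some fixed way. Consider
$$h(\xi)=\sum_Sw^{[i]}(S)\,u^{[i]}(\pi_\xi S),$$
which is bounded in absolute value by $\disc(w^{[i]},u^{[i]})$. The term indexed by $S$ depends only on the signs of the pairs that $S$ meets, so $h$ is a multilinear polynomial of degree at most $i$. Only the sets $S_\eta(z)$ contribute to the coefficient of $\xi_1(z_1)\cdots\xi_i(z_i)$, and this coefficient is $2^{-i}N^2A(z)B(z)$.

Set $\xi_l(x)=\zeta_l$ for all $x$, and average $\zeta_1\cdots\zeta_i\,h(\xi)$ over $\zeta\in\{\pm1\}^i$. A monomial survives only if it has an odd number of variables for each $l$, and hence exactly one. Therefore
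$$2^{-i}N^2\sum_zA(z)B(z)\le\disc(w^{[i]},u^{[i]}).$$
The same holds for every copy of $B$, and the lemma follows from \eqref{shadow}.
\end{proof}

\section{Linked arrays}\label{linked}

Throughout this section $d\ge2$. For $P\subseteq[d]$, we can regard an array $E$ as a matrix $E(s,t)$, where $s\in[m]^P$ and $t\in[m]^{[d]\setminus P}$. Its operator norm is
$$\|E\|_P=\max\{(E,\alpha\otimes\beta):|\alpha|_2=|\beta|_2=1\}\le|E|_2,$$
where $\alpha$ is a function of $s$ and $\beta$ is a function of $t$. We say that $E$ is {\em $\delta$-linked} if there are two distinct coordinates such that $\|E\|_P\le\delta$ for every $P$ containing exactly one of them. We call $E$ {\em tame} if every slice $E'$ of $E$ has $|E'|_2\le1$. The {\em rank of $E$ in coordinate $l$} is the dimension of the span of the functions of $z_l$ obtained by fixing all the other coordinates.

Our aim is to show that an array with small cut norm correlates with a linked array.

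\begin{lemma}\label{test}
There are $\eta,\gamma,\kappa_0>0$, depending only on $d$, with the following property. Suppose that $\kappa\ge\kappa_0$, $|A|_1=1$ and $\|A\|_\square\le1/\kappa$. Then $\kappa^{-\eta}\ge m^{-1/50}$, and there is a tame $\kappa^{-\eta}$-linked array $E$ with $|E|_\infty\le m^{1/50}$ and $(A,E)\ge\gamma$.
\end{lemma}

We shall deduce this from a decomposition in the spirit of the weak regularity lemma of Frieze and Kannan \cite{FK}, and of the decomposition of polynomials into `eigenregular' pieces due to De and Servedio \cite{DS}. For our purposes it is essential that there is no error term and that all the bounds are polynomial.

\begin{lemma}\label{decomp}
There is $C\ge1$ such that, for every $K\ge2$, every array $E:[m]^d\to[-1,1]$ is a sum of at most $C$ tame arrays with entries bounded by $K^C$, each of which is either $K^{-1}$-linked or has rank at most $K^C$ in every coordinate.
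\end{lemma}

We begin with the effect of a single step. Given a tame array $E$, a nonempty set $P\subseteq[d]$ and $\delta>0$, take a singular value decomposition $E=\sum_h\lambda_h\alpha_h\otimes\beta_h$ with respect to $P$, where $(\alpha_h)$ and $(\beta_h)$ are orthonormal for the averaged inner products. The {\em $(P,\delta)$-part} of $E$ is
$$S=\sum_{h:\lambda_h>\delta}\lambda_h\alpha_h\otimes\beta_h.$$
As $\sum_h\lambda_h^2=|E|_2^2\le1$, this sum has at most $\delta^{-2}$ terms. Clearly $\|E-S\|_P\le\delta$. We say that a set $R$ {\em splits} $P$ if $R\cap P$ is neither empty nor equal to $P$.

\begin{proposition}\label{step}
Let $S$ be the $(P,\delta)$-part of a tame array $E$.
\begin{itemize}
\item[(a)] $S$ and $E-S$ are tame, and their ranks in coordinates outside $P$ are at most those of $E$. If $R\cap P=\emptyset$ then $\|E-S\|_R\le\|E\|_R$.
\item[(b)] $|S|_\infty\le\delta^{-3}|E|_\infty^2$.
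\item[(c)] If $\|E\|_Q\le\theta$ for every nonempty proper subset $Q$ of $P$, then $\|S\|_R\le\theta\delta^{-2}$ for every $R$ that splits $P$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Each of $S$ and $E-S$ is obtained from $E$ by an orthogonal projection acting only on the coordinates in $P$. This gives the statements about ranks and about $\|\cdot\|_R$, and shows that slices in coordinates outside $P$ do not grow in $|\cdot|_2$. Each is also obtained by an orthogonal projection acting only on the coordinates outside $P$, which deals with the remaining slices.

(b) Since $\lambda_h\alpha_h(s)=\E_tE(s,t)\beta_h(t)$, we have $|\alpha_h|_\infty\le|E|_\infty/\lambda_h$, and the same holds for $\beta_h$. So each term of $S$ is bounded by $|E|_\infty^2/\delta$.

(c) Let $Q=R\cap P$. For unit vectors $f$ on $[m]^Q$ and $f'$ on $[m]^{P\setminus Q}$,
$$\lambda_h(\alpha_h,f\otimes f')=(E,f\otimes(f'\otimes\beta_h))\le\theta,$$
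so $\lambda_h\|\alpha_h\|_Q\le\theta$. The matrix of $\alpha_h\otimes\beta_h$ with respect to $R$ is a Kronecker product, with norm $\|\alpha_h\|_Q\|\beta_h\|_{R\setminus P}\le\|\alpha_h\|_Q$. Summing over $h$ gives the result.
\end{proof}

\begin{proof}[Proof of Lemma \ref{decomp}]
We show that the conclusion holds whenever $J\subseteq[d]$ and $E$ is tame, with $|E|_\infty\le K$ and rank at most $K$ in each coordinate of $J$. The case $J=\emptyset$ implies the lemma. We use downward induction on $|J|$, the case $J=[d]$ being trivial.

List the nonempty subsets of $[d]\setminus J$ as $P_1,\dots,P_r$, in nondecreasing order of size. Let $\delta_r=K^{-d}$ and $\delta_{t-1}=\delta_t^4$. Put $E^0=E$, and for $t=1,\dots,r$ let $S^t$ be the $(P_t,\delta_t)$-part of $E^{t-1}$ and let $E^t=E^{t-1}-S^t$. Thus
$$E=S^1+\dots+S^r+E^r.$$
By parts (a) and (b) of Proposition \ref{step}, all these arrays are tame, have rank at most $K$ in the coordinates of $J$, and have entries bounded by $K^{C'}$ for some $C'=C'(d)$.

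We claim that, for each $t$,
\begin{equation}\label{invariant}
\|S^t\|_R\le\delta_t^2\ \text{ if $R$ splits $P_t$},\qquad\|E^t\|_{P_s}\le\delta_t\ \text{ for all }s\le t.
\end{equation}
Suppose that this holds for smaller values of $t$. Every nonempty proper subset of $P_t$ occurs earlier in the list, so the first bound follows from Proposition \ref{step}(c) with $\theta=\delta_t^4$. The second is immediate for $s=t$. If $s<t$ then $P_s$ does not contain $P_t$, so it is either disjoint from $P_t$ or splits it. In the first case $\|E^t\|_{P_s}\le\delta_t^4$ by Proposition \ref{step}(a), and in the second $\|E^t\|_{P_s}\le\delta_t^4+\delta_t^2\le\delta_t$. This proves \eqref{invariant}.

If $|P_t|\ge2$, then \eqref{invariant} shows that $S^t$ is $K^{-1}$-linked, by any two coordinates of $P_t$. With respect to $P_r=[d]\setminus J$, the matrix $E^r$ has rank at most $K^d$ and norm at most $K^{-d}$. So $|E^r|_2\le K^{-d/2}\le K^{-1}$, and $E^r$ is also $K^{-1}$-linked. Finally, if $P_t=\{l\}$ then $S^t$ has rank at most $\delta_t^{-2}$ in coordinate $l$. We can therefore decompose $S^t$ by induction, with $J\cup\{l\}$ in place of $J$ and a bounded power of $K$ in place of $K$.
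\end{proof}

\begin{proof}[Proof of Lemma \ref{test}]
Let $C$ be the constant in Lemma \ref{decomp}, and set $\eta=1/(50dC)$ and $K=\kappa^\eta$. Since $\|A\|_\square\ge m^{-d}|A|_\infty\ge m^{-d}$, we have $\kappa\le m^d$, and so $K\le K^C\le m^{1/50}$. Apply Lemma \ref{decomp} to the array $\operatorname{sgn}A$, whose inner product with $A$ is $1$.

Let $E$ be one of the pieces that has rank at most $K^C$ in every coordinate. Any $r$-dimensional space of functions on $[m]$ has a basis $\alpha_1,\dots,\alpha_r$ with $|\alpha_h|_\infty\le1$, together with points $x_1,\dots,x_r$, such that $f=\sum_hf(x_h)\alpha_h$ for all $f$ in the space. (Take any basis, choose the points to maximise the absolute value of its determinant at those points, and use Cramer's rule.) Applying this in each coordinate, we write $E$ as a combination of at most $K^{Cd}$ products of $[-1,1]$-valued functions of one variable, with entries of $E$ as coefficients. Hence
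$$|(A,E)|\le K^{C(d+1)}\|A\|_\square\le\kappa^{-1/2}.$$
If $\kappa_0$ is large then these pieces contribute at most $1/2$ in total, so one of the linked pieces $E$ has $(A,E)\ge1/(2C)$.
\end{proof}

\section{Bounding in terms of matchings}\label{match}

In this section we show that linked test arrays produce the logarithmic gain.

\begin{lemma}\label{gain}
Let $d\ge2$ and $\gamma>0$. There are $c,\delta_0>0$, depending only on $d$ and $\gamma$, with the following property. Let $m^{-1/50}\le\delta\le\delta_0$ and $|A|_1=|B|_1=1$. Suppose that $E$ and $F$ are tame $\delta$-linked arrays with entries bounded by $m^{1/50}$, such that $(A,E)\ge\gamma$ and $(B,F)\ge\gamma$. Then
$$\Phi(A,B)\ge cm^{(d+1)/2}\sqrt{\log(1/\delta)}.$$
\end{lemma}

The proof has two ingredients. The first constructs a matching, using Riesz products and a second moment calculation. We write $a\cdot b=\sum_ja(j)b(j)$ for the usual dot product on $\R^m$.

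\begin{lemma}\label{riesz}
For $x,y\in[m]$, let $a_{xy}\in\R^m$ and $\psi_{xy}\in[-1/2,1/2]^m$. Let $\mathcal G$ be the set of pairs $(x,y)$ such that
$$\E_{y'}\exp(\psi_{xy}\cdot\psi_{xy'})\le4\qquad\text{and}\qquad\E_{x'}\exp(\psi_{xy}\cdot\psi_{x'y})\le4.$$
Then there are $\epsilon\in\{\pm1\}^m$ and a permutation $\pi$ of $[m]$ with
$$\sum_x|\epsilon\cdot a_{x\pi(x)}|\ge\frac cm\sum_{(x,y)\in\mathcal G}|a_{xy}\cdot\psi_{xy}|,$$
where $c>0$ is an absolute constant.
\end{lemma}

\begin{proof}
Choose $\epsilon$ uniformly at random, and let
$$R_{xy}=\prod_j(1+\epsilon(j)\psi_{xy}(j)),\qquad r_x=\E_yR_{xy},\qquad r'_y=\E_xR_{xy}.$$
Put $L=32C_1$, with $C_1$ as in Lemma \ref{moments}, and let $\mathcal E_{xy}$ be the event that $r_x\le L$ and $r'_y\le L$. The nonnegative matrix $M_{xy}=R_{xy}\mathbf 1_{\mathcal E_{xy}}/(Lm)$ has all its row and column sums at most $1$. By Birkhoff's theorem, for every $\epsilon$,
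\begin{equation}\label{birkhoff}
\max_\pi\sum_x|\epsilon\cdot a_{x\pi(x)}|\ge\sum_{x,y}M_{xy}|\epsilon\cdot a_{xy}|.
\end{equation}

Fix $(x,y)\in\mathcal G$, and consider the probability measure with density $R_{xy}$. Under this measure the signs $\epsilon(j)$ are independent, with means $\psi_{xy}(j)$, and the mean of $r_x$ is
$$\E_\epsilon(R_{xy}r_x)=\E_{y'}\prod_j(1+\psi_{xy}(j)\psi_{xy'}(j))\le\E_{y'}\exp(\psi_{xy}\cdot\psi_{xy'})\le4.$$
The same bound holds for $r'_y$, so $\mathcal E_{xy}$ has probability at least $1-8/L=1-1/(4C_1)$. Applying Lemma \ref{moments} to $\epsilon\cdot a_{xy}$ under this measure gives
$$\E_\epsilon\big(R_{xy}\mathbf 1_{\mathcal E_{xy}}|\epsilon\cdot a_{xy}|\big)\ge|a_{xy}\cdot\psi_{xy}|/2.$$
The result follows on taking expectations in \eqref{birkhoff}.
\end{proof}

The second ingredient supplies nearly orthogonal vectors. For the rest of the section we assume the hypotheses of Lemma \ref{gain}. Since $m\ge\delta_0^{-50}$, we may assume that $m$ is large. By reordering the coordinates of $A$ and $E$, and of $B$ and $F$, we may also assume that both $E$ and $F$ are linked by coordinates $1$ and $2$. Let $T=m^{1/50}$.

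We write points of $[m]^d$ as $(x,j,s)$, where $s=(s_3,\dots,s_d)$. Given permutations $\sigma=(\sigma_2,\dots,\sigma_d)$ of $[m]$, let $F^\sigma(y,z_2,\dots,z_d)=F(y,\sigma_2z_2,\dots,\sigma_dz_d)$, and define $B^\sigma$ in the same way. Let $\chi(s)=\prod_{l\ge3}\epsilon_l(s_l)$, where the $\epsilon_l(t)$ are independent uniform signs; if $d=2$ then $\chi=1$. We define vectors $g_{xy}\in\R^m$ by
$$g_{xy}(j)=m^{-(d-2)/2}\sum_s\chi(s)E(x,j,s)F^\sigma(y,j,s),$$
and put $\rho(xy,x'y')=g_{xy}\cdot g_{x'y'}/m$.

\begin{lemma}\label{orth}
If $\sigma$ is chosen uniformly at random then, with probability at least $1-3m^2\exp(-cm^{3/5})$, all $x,y\in[m]$ satisfy
\begin{equation}\label{three}
\begin{gathered}
\E_\chi\rho(xy,xy)\le2,\\
\E_\chi\E_{y'}\rho(xy,xy')^2\le C\delta^2,\qquad\E_\chi\E_{x'}\rho(xy,x'y)^2\le C\delta^2.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$ and $y$. We first bound the means of the three quantities over $\sigma$. The first quantity equals $\E_{j,s}E(x,j,s)^2F^\sigma(y,j,s)^2$, so its mean is $|E_x|_2^2|F_y|_2^2\le1$.

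Call the second quantity $Q$. We have
$$\rho(xy,xy')^2=\E_{j,j'}\,g_{xy}(j)\,g_{xy'}(j)\,g_{xy}(j')\,g_{xy'}(j').$$
Expanding the four factors gives a sum over four points $z^1,\dots,z^4\in[m]^{\{2,\dots,d\}}$, with $z^1_2=z^2_2=j$ and $z^3_2=z^4_2=j'$. A term survives averaging over $\chi$ precisely when, in each coordinate $l\ge3$, the four values $z^h_l$ are equal in pairs.

Define a {\em pattern} $\mathbf p$ to be a choice, for each $l\ge2$, of a partition $p_l$ of $\{1,2,3,4\}$ into two pairs, where $p_2=12|34$. There are $3^{d-2}$ patterns. A pattern determines a random quadruple $(z^1,\dots,z^4)$: independently for each $l$ and each pair in $p_l$, we give the two points in that pair a common uniformly random $l$th coordinate. We write $\E_{\mathbf p}$ for the expectation over this quadruple, and
$$\Gamma_{\mathbf p}(f_1,f_2,f_3,f_4)=\E_{\mathbf p}\prod_{h=1}^4f_h(z^h).$$
Summing over patterns counts each surviving term once, unless all four points agree in some coordinate, and under each pattern this has probability $O(1/m)$. Thus, with $(y^1,\dots,y^4)=(y,y',y,y')$,
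$$Q=\sum_{\mathbf p}\E_{y'}\E_{\mathbf p}\prod_{h=1}^4E_x(z^h)F^\sigma_{y^h}(z^h)+O(T^8/m).$$
A random permutation sends two distinct values to a uniformly random pair of distinct values. So, absorbing coincidences into the error term once more,
\begin{equation}\label{meanQ}
\E_\sigma Q=\sum_{\mathbf p}\Gamma_{\mathbf p}(E_x,E_x,E_x,E_x)\,\E_{y'}\Gamma_{\mathbf p}(F_y,F_{y'},F_y,F_{y'})+O(T^8/m).
\end{equation}

Fix $\mathbf p$, and let $I=\{l:p_l=12|34\}$, so that $2\in I$ and $1\notin I$. Write points of $[m]^{\{2,\dots,d\}}$ as $(t,v)$, where $t$ consists of the coordinates in $I$, and define
$$(f*f')(v,v')=\E_tf(t,v)f'(t,v').$$
Averaging first over the coordinates in $I$, we see that $\Gamma_{\mathbf p}(f_1,f_2,f_3,f_4)$ is the expectation of $(f_1*f_2)(v^1,v^2)\,(f_3*f_4)(v^3,v^4)$. Each of the pairs $(v^1,v^2)$ and $(v^3,v^4)$ is uniformly distributed, so Cauchy--Schwarz gives
$$|\Gamma_{\mathbf p}(f_1,f_2,f_3,f_4)|\le|f_1*f_2|_2\,|f_3*f_4|_2\le\prod_h|f_h|_2.$$
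As $E$ is tame, the first factor in \eqref{meanQ} has absolute value at most $1$. The second has absolute value at most
$$\E_{y'}|F_y*F_{y'}|_2^2=\E_v\E_{y',v'}\big(\E_tF(y,t,v)F(y',t,v')\big)^2\le\|F\|_I^2\,|F_y|_2^2\le\delta^2.$$
Since $T^8/m\le\delta^2$, we conclude that $\E_\sigma Q\le C\delta^2$. The same calculation, with the roles of $E$ and $F$ exchanged, applies to the third quantity.

Finally, interchanging two values of some $\sigma_l$ affects a proportion $O(1/m)$ of the surviving terms, and so changes each of the three quantities by $O(T^8/m)$. By Lemma \ref{conc1}, each exceeds its mean by more than $\delta^2$ with probability at most $\exp(-c\delta^4m/T^{16})\le\exp(-cm^{3/5})$. A union bound completes the proof.
\end{proof}

We can now put the two ingredients together.

\begin{proof}[Proof of Lemma \ref{gain}]
Consider
$$H(\sigma)=\E_{x,y,j,s}\,A(x,j,s)E(x,j,s)\,B^\sigma(y,j,s)F^\sigma(y,j,s).$$
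Its mean over $\sigma$ is $(A,E)(B,F)\ge\gamma^2$, and $|H(\sigma)|\le T^2|A|_\infty|B|_1\le m^{d+1}$ for every $\sigma$. The exceptional permutations in Lemma \ref{orth} therefore contribute less than $\gamma^2/2$ to the mean. So we can fix $\sigma$ for which \eqref{three} holds for all $x,y$ and $H(\sigma)\ge\gamma^2/2$. From now on only $\chi$ is random.

Define $a_{xy}\in\R^m$ by
$$a_{xy}(j)=\sum_s\chi(s)A(x,j,s)B^\sigma(y,j,s).$$
For every $\chi$, every $\epsilon\in\{\pm1\}^m$ and every permutation $\pi$, choosing the signs in the first coordinate optimally shows that
\begin{equation}\label{phia}
\Phi(A,B)\ge\sum_x|\epsilon\cdot a_{x\pi(x)}|.
\end{equation}
Note also that
\begin{equation}\label{corr}
\sum_{x,y}\E_\chi(a_{xy}\cdot g_{xy})=m^{-(d-2)/2}\,m^{d+1}H(\sigma)\ge\frac{\gamma^2}2m^{d/2+2}.
\end{equation}

Let $L=16C_{2d}$, with $C_{2d}$ as in Lemma \ref{moments}, and let $\lambda=L^{-1}\log(1/\delta)$. Call $(x,y)$ {\em small} if $\rho(xy,xy)\le L$ and $|g_{xy}(j)|\le m^{1/3}$ for all $j$. Since $\E_\chi g_{xy}(j)^2\le T^4$, Lemma \ref{moments} gives $\E_\chi g_{xy}(j)^4\le CT^8$. Using \eqref{three}, we find that $(x,y)$ fails to be small with probability at most $2/L+CT^8m^{-1/3}$. We set
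$$\psi_{xy}=\begin{cases}\sqrt{\lambda/m}\;g_{xy}&\text{if $(x,y)$ is small,}\\0&\text{otherwise.}\end{cases}$$
As $\lambda\le\log m$ and $m$ is large, all entries of $\psi_{xy}$ lie in $[-1/2,1/2]$.

The product $\psi_{xy}\cdot\psi_{xy'}$ is either $0$ or $\lambda\rho(xy,xy')$, and by Cauchy--Schwarz it is at most $\lambda L=\log(1/\delta)$. Considering separately the cases in which it is at most $1$ and greater than $1$, we get
$$\exp(\psi_{xy}\cdot\psi_{xy'})\le3+\delta^{-1}\lambda^2\rho(xy,xy')^2,$$
and similarly for $\psi_{xy}\cdot\psi_{x'y}$. By \eqref{three} and Markov's inequality, $(x,y)$ lies outside the set $\mathcal G$ of Lemma \ref{riesz} with probability at most $C\delta\lambda^2$.

Let $\mathcal F_{xy}$ be the event that $(x,y)$ is small and belongs to $\mathcal G$. If $\delta_0$ is small enough then
$$\P(\mathcal F_{xy})\ge1-2/L-CT^8m^{-1/3}-C\delta\lambda^2\ge1-1/(4C_{2d}).$$
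Since $a_{xy}\cdot g_{xy}$ is a polynomial of degree at most $2d$ in the signs $\epsilon_l(t)$, we may apply Lemma \ref{moments} to it. Combining \eqref{phia}, Lemma \ref{riesz} and \eqref{corr}, we obtain
\begin{align*}
\Phi(A,B)&\ge\frac cm\sqrt{\frac\lambda m}\sum_{x,y}\E_\chi\big(|a_{xy}\cdot g_{xy}|\mathbf 1_{\mathcal F_{xy}}\big)\\
&\ge\frac c2\sqrt\lambda\,m^{-3/2}\sum_{x,y}\E_\chi(a_{xy}\cdot g_{xy})\\
&\ge\frac{c\gamma^2}4\sqrt\lambda\,m^{(d+1)/2},
\end{align*}
as required.
\end{proof}

\section{Proof of Theorems \ref{family} and \ref{main}}\label{proofs}

We prove Theorem \ref{main} first, and then deduce Theorem \ref{family} and the two corollaries.

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to bound $\disc(w,u)$ below by a constant multiple of each of the $2k$ terms. Fix $i$. By \eqref{arrays}, there are $i$-arrays of $w$ and $u$ with cut norms $W_i^\square$ and $U_i^\square$. Lemmas \ref{easy} and \ref{transfer} then give
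$$\disc(w,u)\ge cn^{k-i}m^iW_i^\square U_i^\square\ge cn^kW_i^\square U_i^\square.$$

For the other term we may assume that $W_iU_i>0$. Use \eqref{arrays} to choose $i$-arrays $A$ and $B$ with $|A|_1\ge W_i$ and $|B|_1\ge U_i$. Then $\|A\|_\square\le|A|_1/\kappa_i$ and $\|B\|_\square\le|B|_1/\kappa_i$. By Lemma \ref{transfer}, it suffices to show that
\begin{equation}\label{goal}
\Phi(A,B)\ge cm^{(i+1)/2}|A|_1|B|_1\sqrt{\log(2+\kappa_i)},
\end{equation}
and we may rescale so that $|A|_1=|B|_1=1$.

If $\kappa_i$ is bounded by a constant then \eqref{goal} follows from Lemma \ref{easy}. This covers the case $i=1$, where $\|A\|_\square=|A|_1$ and so $\kappa_1\le1$. Otherwise $i\ge2$ and $\kappa_i$ is large. Lemma \ref{test}, applied to $A$ and to $B$, gives arrays $E$ and $F$ that satisfy the hypotheses of Lemma \ref{gain} with $d=i$ and $\delta=\kappa_i^{-\eta}$. This proves \eqref{goal}.
\end{proof}

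\begin{proof}[Proof of Theorem \ref{family}]
By \eqref{mass}, there is $c_0>0$ such that every normalised $w$ has $W_i\ge c_0$ for some $i\in[k]$. Choose such an $i$. If $i<k$, put $w$ in class $i$. If $i=k$, put $w$ in class $k$ when $W_k^\square\ge n^{-1/5}$, and in class $k+1$ otherwise.

Now apply Theorem \ref{main} to two members $w,u$ of the same class. In a class $i<k$ we have
$$\disc(w,u)\ge cn^{k-(i-1)/2}\ge cn^{(k+1)/2+1/2}.$$
In class $k$, since $k\ge2$, we have
$$\disc(w,u)\ge cn^{k-2/5}\ge cn^{(k+1)/2+1/10}.$$
In class $k+1$ we have $\kappa_k\ge c_0n^{1/5}$, and so $\disc(w,u)\ge cn^{(k+1)/2}\sqrt{\log n}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
The first term with index $i$ in Theorem \ref{main} shows that $\kappa_i$ is bounded in terms of $k$ and $L$. We may assume that $\kappa_i=W_i/W_i^\square$. The second term then gives $U_i^\square\le CL\kappa_in^{-(i-1)/2}U_i$.
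\end{proof}

\begin{proof}[Proof of Corollary \ref{unweighted}]
For (a), repeat the proof of Theorem \ref{family} with \eqref{lty} in place of \eqref{mass}; there are now only $g(k)+2$ classes. For (b), since $g(2)=0$, the bound \eqref{lty} gives $W_2,U_2\ge c(p)$. By Lemma \ref{range}, we have $\kappa_2\ge c'(p)\,n^2/\max\{\disc(G),\disc(H)\}$, and the result follows from Theorem \ref{main}.
\end{proof}

\section{Families with small discrepancy}\label{examples}

In this section we show that our results cannot be improved. Let $k\ge2$, and let $\xi$ be a weighting of the $k$-subsets of $[n]$ by independent uniform signs. Hoeffding's inequality and a union bound give the following fact: if $\bar w=0$, the weights of $w$ are $O(1)$, and there are only $2^{O(n)}$ distinct weightings $w_\pi$, then with high probability
\begin{equation}\label{few}
\disc(w,\xi)=\max_\pi|\langle w_\pi,\xi\rangle|=O(n^{(k+1)/2}).
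\end{equation}
Also, $|\bar\xi|\le1/2$ with probability $1-\exp(-\Omega(n^k))$. In that case we can normalise $\xi$ by subtracting $\bar\xi$ and multiplying by a factor of at most $2$, which at most doubles any discrepancy.

\begin{proof}[Proof of Theorem \ref{order}]
The lower bounds are \cite[Theorem 2]{BS15} and Theorem \ref{family}, so we need only give constructions.

For $1\le i\le k$, let $V_i$ be the span of the weightings $\phi_{\mathbf v}$, where $\mathbf v$ runs over sequences of $2i$ distinct vertices. By \cite[Theorem 16(b)]{BS15}, $\disc(w,u)=0$ whenever $w\in V_i$, $u\in V_j$ and $i\ne j$. Let $\mathbf X$ consist of $2i$ disjoint sets of size $m$. Then $\phi_{\mathbf X}$ is a sum of weightings $\phi_{\mathbf v}$, and so lies in $V_i$. It has total weight $0$, its weights are integers bounded by $k^k$, and it is nonzero on at least $m^k$ edges. So it has a normalised multiple $w_i$ with weights $O(1)$, and there are at most $(2k+1)^n$ distinct weightings $(w_i)_\pi$.

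The hypergraphs $w_1,\dots,w_k$ have pairwise discrepancy $0$, which deals with $t\le k$. By \eqref{few}, adding a normalised random weighting $\xi$ shows that $f_k(n,k+1)=O(n^{(k+1)/2})$.

For $t\le n^n$, take independent random weightings $\xi^1,\dots,\xi^t$. There are at most $n^{3n}$ quantities $\langle\xi^i_\pi,\xi^j\rangle$ with $i\ne j$, and each is a sum of $\binom nk$ independent signs. With high probability they are all $O(n^{(k+1)/2}\sqrt{\log n})$, and hence so are the pairwise discrepancies. Since $k\ge2$, with high probability we also have $|\bar\xi^i|\le1/2$ for every $i$, and normalising completes the proof.
\end{proof}

We finish with the unweighted case, taking $n$ to be even. By \eqref{few}, the union of two disjoint copies of $K_{n/2}$ has discrepancy $O(n^{3/2})$ against a typical graph of density about $1/2$. So three graphs are needed in Corollary \ref{unweighted}(a).

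Now let $k\ge3$ be odd. Given sets $X$ and $Y$ of size $n/2$, let $G_1$ consist of the $k$-sets that meet both $X$ and its complement, and let $G_2$ consist of the $k$-sets with a majority of their vertices in $Y$. However $X$ and $Y$ are placed, some permutation maps each of them onto its complement. This permutation preserves $G_1$ and complements $G_2$, so exactly half the edges of $G_1$ lie in $G_2$, and $\disc(G_1,G_2)=0$. By \eqref{few}, a random hypergraph has discrepancy $O(n^{(k+1)/2})$ against both. So, for $p<1/4$, at least four hypergraphs are needed in Corollary \ref{unweighted}(a), and this equals $g(k)+3$ when $k\le13$.

\section{Further questions}\label{conc}

We have determined the order of the largest discrepancy that is forced in a family of weighted hypergraphs. Several related problems are still open.

\begin{itemize}
\item Our results concern $\disc(w,u)$, and we have not improved the bound of \cite{BS15} on $\disc^+(w,u)\disc^-(w,u)$. For $k=2$, Theorem \ref{family} has no analogue for this product, as a family of copies of $2K_{n/2}$ has all products $O(n^3)$. For $k\ge3$, do any $k+2$ normalised hypergraphs include a pair with product $\Omega(n^{k+1}\log n)$? Can the factor $\log(2+\kappa_i)$ be inserted in the product inequality?
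\item Corollary \ref{sharp} gives a necessary condition for \eqref{bs} to be sharp. Is there a simple condition that is both necessary and sufficient?
\item How many dense unweighted $k$-uniform hypergraphs are needed to force a pair with discrepancy $\Omega(n^{(k+1)/2}\sqrt{\log n})$? Is the answer $4$ for every $k\ge3$?
\item The arrays in Sections \ref{linked} and \ref{match} are not assumed to be symmetric, so the method may apply to directed structures. In the setting of \cite{YZ2}, how many weighted directed graphs force a pair with discrepancy $\Omega(n^{3/2}\sqrt{\log n})$?
\end{itemize}

\end{document}
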